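# Rotation obstructs the Cauchy horizon in nonlinear electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In nonlinear electrodynamics (NLED), finite self-energy removes the inner Cauchy horizon of a static black hole, provided that the mass is at least the self-energy. We show that rotation obstructs the inner horizon with no condition on the self-energy. We consider any theory whose weak-field expansion has a nonzero quartic term. This class contains the Born–Infeld, Euler–Heisenberg, and power-mixture models. For every subextremal Kerr–Newman black hole with nonzero spin, the full Einstein–NLED equations admit no stationary axisymmetric weak-coupling deformation in which both horizons are regular and the fields are bounded uniformly in the coupling. The theorem also covers weakly charged Kerr black holes in a fixed theory. Its proof converts regularity of the two horizons into infinitely many moment conditions, which hold together only if the quartic term vanishes. We also treat finite coupling, to first order in the angular momentum. For magnetic black holes of the two-kernel and Born–Infeld models with given horizon radii, the induced electric flux diverges logarithmically at the inner horizon for all couplings outside a discrete set.

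*Keywords:* Nonlinear electrodynamics; Rotating black holes; Cauchy horizon; Kerr–Newman interior; Self-dual forms

## I. Introduction

Nonlinear corrections to Maxwell theory go back to Born and Infeld and to Heisenberg and Euler [1,2]. They are most important inside a charged black hole, where the field is strongest. The basic question there is whether the inner Cauchy horizon survives.

For static spherical black holes the answer is known. Weakly charged Born–Infeld black holes have one horizon [3], and Hale, Hennigar and Kubizňák traced this to finite self-energy [4]. Fathi, Guzmán and Villanueva constructed a power-mixture theory and proved a one-horizon result for $M_0=M-E_{\rm em}\ge0$, where $E_{\rm em}$ is the self-energy [5]. They later extended the monotonicity argument to a wider class of magnetic sources [6]. Russo and Townsend classified the horizons in all causal theories [7]. All these results assume spherical symmetry, and they leave a regular inner horizon in the nonextremal black holes with $M_0<0$.

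Much less is known with rotation. Exterior solutions have been studied numerically [8] and at slow rotation [9]. Four-derivative terms make the extremal Kerr–Newman horizon singular [10]. For stationary black holes there are upper bounds on the number of inner horizons [11], and charged scalar hair can exclude them [12]. In Einstein–Maxwell theory, however, the inner horizon is very robust. Ansorg and Hennig showed that it survives stationary axisymmetric distortions whenever the angular momentum or the charge is nonzero [13]. Reference [14] asks whether NLED can eliminate the Cauchy horizon of a weakly charged Kerr–Newman black hole.

We show that this horizon does not persist. Theorem 1 concerns exact solutions at weak coupling. It holds for every nonzero subextremal spin, every ratio of electric to magnetic charge, and every nonzero quartic term. It requires closeness to Kerr–Newman only away from the inner horizon, and a uniform bound near it. Theorem 2 concerns finite coupling and slow rotation, and displays the singularity explicitly. It applies to the branch $M_0<0$ that Ref. [5] leaves out.

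Three tools come from Einstein–Maxwell theory: the Kinnersley–Chitre hierarchy of potentials [15], the alignment property of Kerr–Newman used by Mars and Wong [16], and Debye potentials [17]. The idea that a deformation can conflict with regularity at both horizons appears in Ref. [18] for scalar fields. To our knowledge, the extension of the hierarchy to NLED, the resulting obstruction, and the two theorems are new.

Section II collects the field equations, and Sec. III defines the solutions under study. Sections IV and V construct the test fields. Section VI proves the main result, Sec. VII treats slow rotation, and Sec. VIII discusses the scope of both theorems.

## II. Field equations and known conditions

We work in geometric units with signature $(-,+,+,+)$. The Hodge star on two-forms satisfies $\alpha\wedge *\gamma=\frac12\alpha_{\mu\nu}\gamma^{\mu\nu}\,{\rm vol}$. The invariants and the action are

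$$
\mathcal F=\tfrac14F_{\mu\nu}F^{\mu\nu},\qquad \mathcal G=\tfrac14F_{\mu\nu}{*F}^{\mu\nu},\qquad I=\frac1{16\pi}\int(R-4\mathcal L)\,{\rm vol}. \tag{1}
$$

We take $\mathcal L=\beta^{-1}L(\beta\mathcal F,\beta\mathcal G)$, where $\beta>0$ and $L$ is smooth near the origin, with

$$
\mathcal L=\mathcal F-\beta\Lambda+O(\beta^2),\qquad \Lambda=c_1\mathcal F^2+c_2\mathcal G^2+c_3\mathcal F\mathcal G . \tag{2}
$$

Born–Infeld theory has $(c_1,c_2,c_3)=(\frac12,\frac12,0)$, and the Euler–Heisenberg coefficients are proportional to $(4,7,0)$. The two-kernel model of Ref. [5] is

$$
\mathcal L=\frac{3(1-\xi)}{2\beta}\left[(1+\beta\mathcal F)^{2/3}-1\right]+\frac{2\xi}{\sigma\beta}\left[(1+\sigma\beta\mathcal F)^{1/2}-1\right], \tag{3}
$$

with $0\le\xi\le1$ and $\sigma>0$. It has $c_1=(1-\xi)/6+\xi\sigma/4>0$ and $c_2=c_3=0$.

The field equations are

$$
dF=dG=0,\qquad G=\mathcal L_{\mathcal F}\,{*F}-\mathcal L_{\mathcal G}F, \tag{4}
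$$

$$
R_{\mu\nu}=2\mathcal L_{\mathcal F}\left(F_{\mu\lambda}F_\nu{}^\lambda-\mathcal Fg_{\mu\nu}\right)-2\Theta g_{\mu\nu},\qquad \Theta=\mathcal F\mathcal L_{\mathcal F}+\mathcal G\mathcal L_{\mathcal G}-\mathcal L . \tag{5}
$$

We identify vectors with their dual one-forms. A Killing vector $k$ obeys $d{*dk}=2*{\rm Ric}(k)$, so Eq. (5) gives

$$
d{*dk}=2\left(\iota_kF\wedge G-\iota_kG\wedge F\right)-4\Theta\,\iota_k{\rm vol}. \tag{6}
$$

A static black hole with magnetic charge $Q$ has

$$
f=-g_{tt}=1-\frac{2m(r)}r,\qquad m'=r^2\mathcal L,\qquad \mathcal F=\frac{Q^2}{2r^4}. \tag{7}
$$

The magnetic characteristic conditions are $\mathcal L_{\mathcal F}>0$ and $\Phi=\mathcal L_{\mathcal F}+2\mathcal F\mathcal L_{\mathcal F\mathcal F}>0$. They imply that $rf$ is strictly convex [4,7], and they hold for the model (3) [5].

## III. Two-horizon solutions and the weak-field limit

Let $\mathcal N=\mathbb R\times[r_-,r_+]\times S^2$, with coordinates $(v,r,\theta,\varphi)$, and put $k_1=\partial_v$ and $k_2=\partial_\varphi$. A *two-horizon solution* is a smooth solution of Eqs. (4) and (5) on $\mathcal N$, invariant under $k_1$ and $k_2$, whose boundaries $r=r_\pm$ are null and are generated by $k_1+\Omega_\pm k_2$ with constant $\Omega_\pm$. The coordinates are otherwise arbitrary, and nothing is assumed about the exterior. This region contains one branch of each horizon. For bifurcate horizons, the $t$–$\phi$ reflection exchanges the branches.

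Let $Q>0$ be the modulus of the charge. Until Sec. VII, $F$ and $G$ denote the fields divided by $Q$. This multiplies the right-hand sides of Eqs. (5) and (6) by $Q^2$, and replaces $\beta$ in $\mathcal L$ by

$$
\epsilon=\beta Q^2 .
$$

Define $Z=F+iG$ and $X=\mathcal F+i\mathcal G$. We call $\alpha$ self-dual if $*\alpha=-i\alpha$, and write $\alpha^\pm=\frac12(\alpha\pm i*\alpha)$.

### A. The Kerr–Newman interior

Fix $M>0$, $a\ne0$, and $Q\ge0$ with $a^2+Q^2<M^2$. Set

$$
p=a\cos\theta,\qquad \zeta=r+ip,\qquad \Sigma=\zeta\bar\zeta,\qquad Y=a^2-p^2,
$$

$$
\Delta=(r-M)^2-\delta^2,\qquad \delta^2=M^2-a^2-Q^2,\qquad r_\pm=M\pm\delta .
$$

In Boyer–Lindquist coordinates, let $e=dt-a\sin^2\theta\,d\phi$ and $\tilde e=dt-a^{-1}(r^2+a^2)\,d\phi$. Then

$$
ds^2=-\frac\Delta\Sigma e^2+\frac Y\Sigma\tilde e^{\,2}+\Sigma\left(\frac{dr^2}\Delta+\frac{dp^2}Y\right). \tag{8}
$$

With ${\rm vol}=\Sigma\sin\theta\,dt\wedge dr\wedge d\theta\wedge d\phi$, the forms

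$$
\varpi=dr\wedge e+i\,dp\wedge\tilde e,\qquad \tilde\varpi=Y\,dr\wedge\tilde e+i\Delta\,dp\wedge e \tag{9}
$$

are self-dual, and $\varpi\wedge\tilde\varpi=0$. The unit-charge field is

$$
Z=-\frac q{\zeta^2}\varpi,\qquad X=-\frac{q^2}{2\zeta^4},\qquad |q|=1, \tag{10}
$$

where the phase $q$ fixes the ratio of the two charges. In ingoing Kerr coordinates, the metric and both forms (9) are analytic on $\mathcal N$. For $Q=0$, Eq. (10) is a test field on Kerr.

### B. Weak-field sequences

A *weak-field sequence* is a sequence of two-horizon solutions with the following properties:

1. $\epsilon\to0$ through positive values, and the charges converge to the Kerr–Newman charge.
2. $g$, $g^{-1}$, $\partial g$, and $F$ are uniformly bounded on $\mathcal N$.
3. At every point with $r>r_-$, $g$, $\partial g$, and $F$ converge to their Kerr–Newman values.

Components are taken in a fixed finite atlas. Our aim is to prove that no such sequence exists when $\Lambda\neq0$. We assume that one is given and suppress its index. Every $O(\epsilon)$ estimate is uniform on $\mathcal N$. Limits are pointwise for $r>r_-$, and they pass under integrals by bounded convergence.

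Put $w=X\,\partial\Lambda/\partial X$, so that $w+\bar w=2\Lambda$. Equation (4) gives $Z^-=(1-\mathcal L_{\mathcal F}-i\mathcal L_{\mathcal G})F^-$. Hence

$$
\begin{aligned}
Z^-&=\epsilon\,\Lambda_{\bar X}\bar Z+O(\epsilon^2), & Z\wedge Z&=4iX\,{\rm vol}+O(\epsilon),\\
Z\wedge\bar Z&=4i\epsilon(w-\bar w)\,{\rm vol}+O(\epsilon^2), & \Theta&=-\tfrac12\epsilon(w+\bar w)+O(\epsilon^2).
\end{aligned} \tag{11}
$$

## IV. Almost self-dual forms

### A. Circular forms and potentials

For $A=1,2$, write $\iota_A=\iota_{k_A}$, $\alpha_A=\iota_A\alpha$, and $g_{AB}=g(k_A,k_B)$. We call an invariant two-form *circular* if $\alpha(k_1,k_2)={*\alpha}(k_1,k_2)=0$.

The forms $F$, $G$, and $dk_B$ are circular, by the standard argument [19]. Indeed, $F(k_1,k_2)$ and $G(k_1,k_2)$ are constant by Eq. (4), and they vanish on the axis. Equation (6) then gives the same conclusion for ${*dk_B}(k_1,k_2)$. Finally, $\iota_Adk_B=-dg_{AB}$ annihilates both Killing vectors.

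For circular $\alpha$, the one-forms $\alpha_A$ descend to the rectangle $D=[r_-,r_+]\times[0,\pi]$. They obey

$$
\alpha_2=0\ \text{ on the axis},\qquad (\alpha_1+\Omega_\pm\alpha_2)(\partial_\theta)=0\ \text{ at } r=r_\pm . \tag{12}
$$

The second relation holds because, on a null hypersurface with generator $\chi$ and orthonormal screen vectors $e_\theta,e_\varphi$, one has $\alpha(\chi,e_\theta)=\pm{*\alpha}(\chi,e_\varphi)$. Two circular forms also satisfy

$$
\alpha_1\wedge\gamma_2-\alpha_2\wedge\gamma_1=-\iota_2\iota_1(\alpha\wedge\gamma). \tag{13}
$$

This vanishes if one form is self-dual and the other is anti-self-dual.

For a one-form $\omega$ on $D$, define

$$
\mathcal P\omega=\int_{r_-}^r\omega_r(s,0)\,ds+\int_0^\theta\omega_\theta(r,s)\,ds . \tag{14}
$$

Then $d\mathcal P\omega=\omega$ along each meridian and along the north axis. If $d\omega=O(\epsilon)$, then $d\mathcal P\omega=\omega+O(\epsilon)$ everywhere.

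We call a sequence of circular forms *almost self-dual* if it is uniformly bounded, converges for $r>r_-$, and satisfies

$$
\alpha^-=O(\epsilon),\qquad d\alpha_A=O(\epsilon).
$$

Its potentials are $\psi_A=\mathcal P\alpha_A$. The field $Z$ is an example.

### B. The Killing two-forms

Let $du_B=Q^2Z_B$ and define

$$
K^B=dk_B+i*dk_B-2\bar u_BZ . \tag{15}
$$

We choose $u_2=0$ on the north axis. We fix the constant in $u_1$ so that $K^1$ has zero flux through the event horizon. This is possible because the flux of $Z$ has a nonzero limit.

Equations (6) and (11) give

$$
(K^B)^-=-2\bar u_BZ^-,\qquad dK^B=-\Xi\,\iota_B{\rm vol}, \tag{16}
$$

where

$$
\Xi\,{\rm vol}=Q^2\left(Z\wedge\bar Z+4i\Theta\,{\rm vol}\right),\qquad \bar\Xi=2iQ^2\epsilon\,(3w-\bar w)+O(\epsilon^2). \tag{17}
$$

Thus $K^1$ and $K^2$ are almost self-dual.

For Kerr–Newman, $k_1=-dt+(2Mr-Q^2)e/\Sigma$. Differentiation gives the alignment property [16]

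$$
dk_1+i*dk_1=-\frac2{\zeta^2}\left(M-\frac{Q^2}{\bar\zeta}\right)\varpi .
$$

The flux condition therefore implies

$$
u_1\to q\left(M-\frac{Q^2}\zeta\right),\qquad K^1\to0 . \tag{18}
$$

### C. A recursion

Define the real one-form $\varkappa=\frac12(\iota_1{*dk_2}-\iota_2{*dk_1})$ and put $z=\mathcal P\varkappa$. Contracting Eq. (6) for $k_B$ with $k_A$ gives electromagnetic terms symmetric in $A$ and $B$. These cancel in $d\varkappa$, so $d\varkappa=O(\epsilon)$. With $s_{AB}$ antisymmetric and $s_{12}=1$, Eq. (15) gives

$$
K^B_A+\bar K^A_B=-2\,dg_{AB}+2is_{AB}\varkappa-2\bar u_BZ_A-2u_A\bar Z_B . \tag{19}
$$

The next lemma carries the Kinnersley–Chitre recursion [15] over to NLED.

**Lemma 1.** *Let $\alpha$ be almost self-dual. Put $\lambda=\mathcal P(\bar u_1\alpha_2-\bar u_2\alpha_1)$ and $W\alpha=k_1\wedge\alpha_2-k_2\wedge\alpha_1$. Then*

$$
\mathcal R\alpha=\psi_2K^1-\psi_1K^2+2\lambda Z-2W\alpha-2iz\alpha \tag{20}
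$$

*is almost self-dual.*

*Proof.* The operator $W$ is the action of the infinitesimal Lorentz transformation $k_1\wedge k_2$. It commutes with $*$, and $(W\alpha)_A=g_{A1}\alpha_2-g_{A2}\alpha_1$. Hence $\mathcal R\alpha$ is circular, bounded, and convergent, and $(\mathcal R\alpha)^-=O(\epsilon)$.

By Eq. (13), the exterior derivative of $\bar u_1\alpha_2-\bar u_2\alpha_1$ is $O(\epsilon)$. This one-form therefore equals $d\lambda+O(\epsilon)$. Differentiating Eq. (20), we obtain

$$
\begin{aligned}
d(\mathcal R\alpha)_A={}&-\left(K^1_A\wedge\alpha_2-K^2_A\wedge\alpha_1\right)+2(\bar u_1\alpha_2-\bar u_2\alpha_1)\wedge Z_A\\
&-2\left(dg_{A1}\wedge\alpha_2-dg_{A2}\wedge\alpha_1\right)-2i\varkappa\wedge\alpha_A+O(\epsilon).
\end{aligned}
$$

Insert Eq. (19) in the first bracket. The other three terms cancel, leaving

$$
\left(\bar K^A_1\wedge\alpha_2-\bar K^A_2\wedge\alpha_1\right)+2u_A\left(\bar Z_1\wedge\alpha_2-\bar Z_2\wedge\alpha_1\right)+O(\epsilon).
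$$

Both brackets are $O(\epsilon)$ by Eq. (13). $\square$

## V. Test fields on Kerr–Newman

Put $y=(r-M)/\delta$ and $x=\cos\theta$. For $\ell\ge1$, define

$$
S=(1-y^2)P_\ell'(y)\,(1-x^2)P_\ell'(x), \tag{21}
$$

where $P_\ell$ is a Legendre polynomial. Then $S=0$ on $\partial D$, and $\Delta S_{rr}=-YS_{pp}=\ell(\ell+1)S$. We use $S$ as a Debye potential [17]:

$$
\alpha^{(\ell)}=d\left[\frac{iS_p\,e-S_r\,\tilde e}\zeta-\frac Sa\,d\phi\right].
$$

Using $e-\tilde e=\Sigma\,d\phi/a$, $de=2p\,dp\wedge d\phi/a$, and $d\tilde e=-2r\,dr\wedge d\phi/a$, we find

$$
\alpha^{(\ell)}=\frac{iS_{rp}+E}\zeta\,\varpi-\frac{\ell(\ell+1)S}{\zeta\Delta Y}\,\tilde\varpi,\qquad E=\frac{S_r-iS_p}\zeta . \tag{22}
$$

This form is closed, self-dual, circular, and analytic on $\mathcal N$. Its flux is zero, because the $\phi$ component of its vector potential vanishes at both poles. Moreover, $\alpha^{(\ell)}_1=dE$ and $E$ vanishes at the corners of $D$, so $\psi_1=E$.

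**Lemma 2.** *Each $\alpha^{(\ell)}$ is the limit of an almost self-dual sequence with zero flux through the event horizon.*

*Proof.* By Lemma 1, the forms $\mathcal R^jK^2$ are almost self-dual. Their limits are obtained by applying the same recursion on Kerr–Newman. These limits are closed, self-dual, circular, and analytic in $(r,\theta)$.

On the north axis we have $k_2=0$ and $u_2=\psi_2=\lambda=0$. Along it, $K^2_1=2i\varkappa$, and $\varkappa=dr$ in the limit. Equation (20) then gives

$$
(\mathcal R\alpha)_1=-2i\,d(z\psi_1),\qquad z=r-r_- .
$$

Thus the limit of $\mathcal R^jK^2$ has axis potential $\psi_1=-(-2iz)^{j+1}$. The axis potential of $Z$ is $-q/(r+ia)$ plus a constant. On the same axis, $E$ is a polynomial divided by $r+ia$. A finite constant linear combination of $Z$ and the $\mathcal R^jK^2$ therefore has a limit with the same axis potential as $\alpha^{(\ell)}$.

The difference of these two forms is circular and self-dual, so it can be written as $b\,\varpi+\tilde b\,\tilde\varpi$. Its closure gives

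$$
\partial_p(\zeta^2b)=i\zeta^2\partial_r(\Delta\tilde b),\qquad \zeta^2\partial_p(Y\tilde b)=i\,\partial_r(\zeta^2b). \tag{23}
$$

The radial components of its contractions with $k_1$ and $k_2$ are $-(b+Y\tilde b)$ and $[Yb+(r^2+a^2)Y\tilde b]/a$. Hence $b$ and $Y\tilde b$ are analytic and vanish at $\theta=0$.

Suppose $b=O(\theta^j)$ with $j\geq1$. Since $\partial_\theta=-a\sin\theta\,\partial_p$, the second equation in (23) gives $\tilde b=O(\theta^j)$. The first then gives $b=O(\theta^{j+2})$. By induction and analyticity, $b=\tilde b=0$.

The combination thus converges to $\alpha^{(\ell)}$, and its flux tends to zero. Subtracting a multiple of $Z$ whose coefficient tends to zero makes the flux vanish exactly. $\square$

## VI. No-inner-horizon result

On Kerr–Newman, Eqs. (2) and (10) give

$$
w=\frac{w_0}{\zeta^4\bar\zeta^4}+\frac{w_1}{\zeta^8},\qquad w_0=\frac{c_1+c_2}8,\qquad w_1=\frac{q^4(c_1-c_2-ic_3)}8 . \tag{24}
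$$

Thus $\Lambda=0$ if and only if $w_0=w_1=0$.

**Lemma 3.** *If a weak-field sequence exists, then for every $\ell\ge1$*

$$
\boxed{\;\int_{-1}^1\!\int_{-1}^1 S\;(M\zeta-Q^2)\left(7w_1\frac{\bar\zeta}{\zeta^9}-\frac{3w_0}{\zeta^3\bar\zeta^5}\right)dy\,dx=0,\;} \tag{25}
$$

*where $\zeta=M+\delta y+iax$ and $S$ is given by Eq. (21).*

*Proof.* Take the sequence $\alpha$ from Lemma 2 and put $\mu=\iota_2\iota_1{\rm vol}$. Equation (16) gives $dK^1_1=0$ and $dK^1_2=\Xi\mu$. By Stokes' theorem,

$$
\int_D\left(d\psi_1\wedge\bar K^1_2-d\psi_2\wedge\bar K^1_1\right)=\oint_{\partial D}\left(\psi_1\bar K^1_2-\psi_2\bar K^1_1\right)-\int_D\psi_1\bar\Xi\,\mu . \tag{26}
$$

We first show that the boundary integral is $o(\epsilon)$.

On a horizon, Eq. (12) reduces the integrand to $(\psi_1+\Omega_\pm\psi_2)\bar K^1_2$, and it shows that the bracket is constant. At $r_-$ this constant is zero by Eq. (14). At $r_+$ it multiplies the flux of $\bar K^1$, which is zero.

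On the axis $K^1_2=0$, and on the north axis $\psi_2=0$. On the south axis, $\psi_2$ is proportional to the flux of $\alpha$. This flux vanishes at $r_+$, and it is $O(\epsilon)$ elsewhere because $d\alpha_2=O(\epsilon)$. Since $K^1\to0$, the contribution is $o(\epsilon)$.

For the same reason, replacing $d\psi_A$ by $\alpha_A$ in Eq. (26) costs $o(\epsilon)$. Equation (13) then gives

$$
\int_D\iota_2\iota_1\left(\alpha\wedge\bar K^1\right)=\int_D\psi_1\bar\Xi\,\mu+o(\epsilon).
$$

The part $\alpha^-$ also contributes $o(\epsilon)$. The part $\alpha^+$ pairs only with

$$
\overline{(K^1)^-}=-2\epsilon\,u_1\Lambda_XZ+O(\epsilon^2).
$$

Divide by $\epsilon$ and take the limit. Writing $\alpha^{(\ell)}\wedge Z=N\,Z\wedge Z$ and using Eqs. (11) and (17), we find

$$
\int_D\left[4u_1Nw+Q^2(3w-\bar w)E\right]\mu=0 . \tag{27}
$$

Equations (10), (18), and (22) give $u_1N=-(M\zeta-Q^2)(iS_{rp}+E)$. Also, $\mu$ is a constant multiple of $\Sigma\,dr\wedge dp$. Let $\partial=\partial_\zeta$, so that $\partial_r\partial_p=i(\partial^2-\bar\partial^2)$ and $E=2\,\partial S/\zeta$. Since $S$ vanishes on $\partial D$, integration by parts turns Eq. (27) into $\iint S\,\mathcal T\,dr\,dp=0$, where

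$$
\mathcal T=4(\partial^2-\bar\partial^2)\left[\zeta\bar\zeta(M\zeta-Q^2)w\right]-2\bar\zeta\,\partial\left[(7Q^2-4M\zeta)w-Q^2\bar w\right].
$$

Now insert Eq. (24). For the $w_0$ term, the $\partial^2$ contribution cancels the last bracket and leaves $-48w_0(M\zeta-Q^2)\zeta^{-3}\bar\zeta^{-5}$. The $w_1$ term gives $112w_1(M\zeta-Q^2)\bar\zeta\zeta^{-9}$. This proves Eq. (25). $\square$

A single moment can vanish for special parameters. The complete set cannot.

**Lemma 4.** *Let $a\ne0$ and $\delta>0$. If Eq. (25) holds for every $\ell\ge1$, then $w_0=w_1=0$.*

The proof is in the Appendix. We can now state the main result.

**Theorem 1.** *Let $\mathcal L$ have the expansion (2) with $\Lambda\ne0$. Fix a Kerr–Newman interior with charge $Q_0\ge0$, spin $a\neq0$, and $a^2+Q_0^2<M^2$. For every bound $C_0$ there is $\eta>0$ such that no two-horizon solution satisfies all of the following:*

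1. *$0<\beta Q^2<\eta$ and $|Q-Q_0|<\eta$.*
2. *$g$, $\partial g$, and the unit-charge field $F$ are within $\eta$ of their Kerr–Newman values for $r\ge r_-+\eta$.*
3. *$g$, $g^{-1}$, $\partial g$, and $F$ are bounded by $C_0$ for $r_-\le r\le r_+$.*

*Proof.* Otherwise, letting $\eta\to0$ produces a weak-field sequence. Lemmas 3 and 4 give $w_0=w_1=0$, and hence $\Lambda=0$. $\square$

Two limits are of special interest. For $Q_0>0$, the theorem describes weak coupling or, by scaling, large black holes in a fixed theory. For $Q_0=0$, it describes weakly charged Kerr black holes at fixed $\beta$. In the model (3), $E_{\rm em}\propto Q^{3/2}\beta^{-1/4}$ [5], so these limits have $M_0<0$ and $M_0>0$, respectively. The obstruction is present on both sides of the self-energy threshold.

The condition $a\ne0$ is necessary. As $\beta\to0$, the static solutions (7) converge smoothly to Reissner–Nordström between their two horizons.

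## VII. Slow rotation at finite coupling

We now restore the physical normalization of $F$. Let $\mathcal L$ be even in $\mathcal G$ and analytic near the half-line $\mathcal G=0$, $\mathcal F\ge0$. On this half-line, assume

$$
\mathcal L_{\mathcal F}>0,\qquad \Phi>0,\qquad \Gamma\equiv\mathcal L_{\mathcal F}-2\mathcal F\mathcal L_{\mathcal G\mathcal G}>0 . \tag{28}
$$

These conditions hold for the model (3) and for Born–Infeld theory.

Fix $0<r_-<r_+$. The solution (7) has these horizon radii when

$$
\int_{r_-}^{r_+}2r^2\mathcal L\,dr=r_+-r_- ,\qquad M=\frac{r_+}2+\int_{r_+}^\infty r^2\mathcal L\,dr .
$$

By Eq. (28), the first integral increases from zero to infinity with $Q$ and has positive derivative. Hence $Q$ and $M$ are unique and depend analytically on $\beta\ge0$. Both horizons are simple because $rf$ is strictly convex. In the model (3), this construction gives all the nonextremal black holes with $M_0<0$.

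### A. The dipole equation

At first order, the angular momentum $J$ lies in the axial dipole sector. We replace $d\phi$ in the metric by $d\phi-\omega(r)dt$ and take

$$
F=d\left[-Q\cos\theta\,d\phi+\nu(r)\cos\theta\,dt\right].
$$

The equation $dG=0$ then gives

$$
G=\frac{Q\mathcal L_{\mathcal F}}{r^2}dt\wedge dr+d\left(\Psi\sin^2\theta\,d\phi\right),\qquad \frac{f\Psi'}{\mathcal L_{\mathcal F}}=\nu-Q\omega,\qquad 2\Psi=\Gamma r^2\nu' . \tag{29}
$$

The function $\Psi(r)$ measures the electric flux through a polar cap. It is invariant under axisymmetric gauge transformations, since $\iota_2G$ vanishes on the background.

By Eq. (6), the form ${*dk_2}-2Q\cos\theta\,G-2\Psi\sin^2\theta\,F$ is closed on slices of constant $t$. Its flux is $16\pi J$, which gives $-r^4\omega'=6J+4Q\Psi$. Therefore

$$
\mathsf L\Psi\equiv\left(\frac{f\Psi'}{\mathcal L_{\mathcal F}}\right)'-\left(\frac2{r^2\Gamma}+\frac{4Q^2}{r^4}\right)\Psi=\frac{6QJ}{r^4}. \tag{30}
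$$

The homogeneous part is the static limit of the dipole master equation of Ref. [20].

### B. The inner horizon

**Theorem 2.** *Assume the conditions above and $2c_1\ne5c_2$. For $J\neq0$, Eq. (30) has a unique solution that is regular at $r_+$ and decays at infinity. For all $\beta>0$ outside a locally finite set, this solution satisfies*

$$
\Psi=\frac{C_-\,\mathcal L_{\mathcal F}(r_-)}{f'(r_-)}\ln(r-r_-)+O(1),\qquad C_-\ne0 . \tag{31}
$$

*Proof.* The points $r_\pm$ are regular singular points with exponents $(0,0)$. At infinity, the homogeneous solutions behave as $r^{-1}$ and $r^2$. Frobenius expansions give a one-parameter family of solutions of Eq. (30) analytic at $r_+$, and a one-parameter family that decays at infinity. Both depend analytically on $\beta$.

No nonzero homogeneous solution has both properties. This follows by integrating $\Psi\,\mathsf L\Psi$ over the exterior, where $f$ and the potential are positive. The two families therefore match uniquely. Continuing inward and expanding at $r_-$ gives the form (31), with

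$$
C_-=\lim_{r\to r_-}\frac{f\Psi'}{\mathcal L_{\mathcal F}}
$$

analytic in $\beta\in[0,\infty)$. It remains to prove that $C_-$ is not identically zero.

Let $h=\int_r^\infty\mathcal L_{\mathcal F}\,s^{-2}ds$. Integrating Eq. (7) by parts gives $6m=6M+2r^3\mathcal L-4Q^2h$. It follows that

$$
\mathsf Lh=-\frac{6M}{r^4}+\frac2{r^3}\left(1-\frac{rh}\Gamma\right).
$$

Write $\Psi=-(QJ/M)(h+\tilde h)$. The expansion (2) gives

$$
rh=1-\frac{\beta c_1Q^2}{5r^4}+O(\beta^2),\qquad \Gamma=1+\frac{\beta(2c_2-c_1)Q^2}{r^4}+O(\beta^2).
$$

Hence $\tilde h=O(\beta)$ and

$$
\mathsf L\tilde h=\frac45\beta(2c_1-5c_2)\frac{Q^2}{r^7}+O(\beta^2). \tag{32}
$$

At $\beta=0$, the homogeneous equation has the solution

$$
\Psi_0=r^2-3Q^2+\frac{2Q^4}{Mr},
$$

which is regular at both horizons. With $\delta=(r_+-r_-)/2$, direct integration gives

$$
\int_{r_-}^{r_+}\frac{\Psi_0}{r^7}\,dr=\frac{4\delta^5(7M^2+\delta^2)}{7MQ^{10}} . \tag{33}
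$$

Apply Green's identity to $\Psi_0$ and the first-order part of $\tilde h$ on $[r_-,r_+]$. Only the logarithm at $r_-$ contributes a boundary term, and

$$
\boxed{\;\Psi_0(r_-)\,C_-=\frac{16\,\beta J\,(2c_1-5c_2)\,\delta^5(7M^2+\delta^2)}{35\,M^2Q^7}+O(\beta^2).\;} \tag{34}
$$

Thus $C_-$ is a nonzero analytic function of $\beta$, and its zeros are locally finite. $\square$

By Eq. (29), $C_-\ne0$ means that the corotating potential is not constant on the inner horizon. The singularity is also visible in a scalar. At order $J^2$, the squared norm of $\iota_2G$ behaves as $C_-^2\mathcal L_{\mathcal F}^2\sin^4\theta/f$ and diverges at $r_-$.

The two theorems provide a check on each other. For a magnetic charge, $\ell=1$, and $a\to0$, the moment (25) is proportional to

$$
(2c_1-5c_2)\int_{r_-}^{r_+}\frac{\Delta\,(Mr-Q^2)}{r^8}\,dr .
$$

This integral is $M/5$ times the integral (33). Both the combination of couplings and the radial factor agree with Eq. (34).

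## VIII. Discussion and conclusions

The static one-horizon results rely on finite self-energy and a lower bound on the mass. The rotating obstruction needs neither. Any nonzero quartic term prevents the Kerr–Newman inner horizon from persisting with bounded fields, at every nonzero subextremal spin. This answers the question of Ref. [14] in the weak-field regime, in the sense made precise by Theorem 1. The mechanism is stationary and does not involve mass inflation.

For the two-kernel model, the results complement those of Ref. [5]. A static black hole with $M_0\ge0$ has no inner horizon. A nonextremal one with $M_0<0$ has an inner horizon, but Theorem 2 shows that it generically becomes singular at first order in the spin. Theorem 1 covers finite spin for either sign of $M_0$ when $\beta Q^2/r_-^4$ is small.

Several questions remain open. Theorem 1 does not exclude an inner horizon near which the normalized fields, or the first derivatives of the metric, grow without bound as $\beta Q^2\to0$. It also does not construct the rotating exterior. Theorem 2 is a statement at first order in $J$ and leaves the exceptional couplings undecided. Neither theorem determines whether the boundary that replaces the horizon is spacelike or null. That requires following the solution into the region where the logarithm in Eq. (31) becomes large.

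## Appendix: The moments cannot all vanish

We prove Lemma 4. Let $T(y,x)$ be the function that multiplies $S$ in Eq. (25). It is analytic on the closed square, so it has a uniformly convergent expansion

$$
T=\sum_{j,k\ge1}t_{jk}P_j'(y)P_k'(x).
$$

By orthogonality, the hypothesis says that every $t_{\ell\ell}$ vanishes.

Let $m_1,m_2\in\mathbb R^5$ be unit vectors. Set $y=n\cdot m_1$ and $x=n\cdot m_2$, and let $\langle\cdot\rangle$ be the normalized average over $n\in S^4$. The function $P_j'(n\cdot m)$ is a spherical harmonic of degree $j-1$ on $S^4$. Terms with $j\ne k$ therefore average to zero, and $\langle T\rangle=0$. Explicitly,

$$
7w_1I_1=3w_0I_0,\qquad I_0=\left\langle\frac{M\zeta-Q^2}{\zeta^3\bar\zeta^5}\right\rangle,\qquad I_1=\left\langle\frac{(M\zeta-Q^2)\bar\zeta}{\zeta^9}\right\rangle . \tag{A1}
$$

Here $\zeta=M+n\cdot\mathbf v$, with $\mathbf v=\delta m_1+iam_2$. We have $M^2-\mathbf v\cdot\bar{\mathbf v}=Q^2$ and

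$$
\begin{aligned}
U&\equiv M^2-\mathbf v\cdot\mathbf v=2a^2+Q^2-2ia\delta\,m_1\cdot m_2,\\
V&\equiv M^2-\bar{\mathbf v}\cdot\bar{\mathbf v}=2a^2+Q^2+2ia\delta\,m_1\cdot m_2 .
\end{aligned}
$$

The elementary average $\langle\zeta^{-4}\rangle=U^{-2}$ holds for real $\mathbf v$ with $|\mathbf v|<M$, and by continuation whenever $|{\rm Re}\,\mathbf v|<M$. Differentiating in $M$ at fixed $\mathbf v$ shows that $\langle\zeta^{-k}\rangle=H_k(M,U)$ for $k\geq4$. Each $H_k$ is a polynomial in $M$ and $1/U$, with highest pole

$$
H_k=\frac{6\,(2M)^{k-4}}{(k-1)(k-2)}\,U^{2-k}+\cdots . \tag{A2}
$$

**The function $I_1$.** Differentiating $\langle(\zeta+s\bar\zeta)^{-k}\rangle$ at $s=0$ gives

$$
\langle\bar\zeta\,\zeta^{-k-1}\rangle=-\frac1k\left(M\partial_M+2Q^2\partial_U\right)H_k .
$$

Thus $I_1$ is a polynomial in $1/U$. Its highest term is $-\frac{24}7M^4Q^4U^{-7}$ for $Q>0$ and $-\frac{24}{35}M^4U^{-5}$ for $Q=0$. In particular, $I_1$ is not identically zero.

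**The function $I_0$.** Feynman's parameter formula gives

$$
\langle\zeta^{-j}\bar\zeta^{-k}\rangle=\frac1{B(j,k)}\int_0^1t^{j-1}(1-t)^{k-1}H_{j+k}(M,D_t)\,dt, \tag{A3}
$$

where $B$ is the beta function and

$$
D_t=t^2U+(1-t)^2V+2t(1-t)Q^2 .
$$

Put $U=4a^2+2Q^2-V$. Both $I_0$ and $I_1$ are then analytic in the strip $0<{\rm Re}\,V<4a^2+2Q^2$. Since $a\delta\ne0$, varying $m_1\cdot m_2$ traces a segment in this strip. Equation (A1) therefore holds throughout the strip. We let $V\to0^+$ along the real axis, where $I_1$ stays bounded.

Suppose first that $Q>0$. On $S^4$,

$$
\nabla^2\zeta=-4(\zeta-M),\qquad \nabla\zeta\cdot\nabla\zeta=-(U-2M\zeta+\zeta^2),
$$

$$
\nabla\zeta\cdot\nabla\bar\zeta=M\zeta-Q^2-\bar\zeta(\zeta-M).
$$

Averaging the divergence of $\zeta^{-3}\bar\zeta^{-4}\nabla\zeta$ gives

$$
I_0=\frac34\left\langle\frac{U-2M\zeta+\zeta^2}{\zeta^4\bar\zeta^4}\right\rangle ,
$$

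and this identity continues to the strip. In Eq. (A3), set $k=4$ and $t=Vs$. Since $D_t$ is bounded below by a positive multiple of $V+t$, dominated convergence and Eq. (A2) give

$$
V^2\langle\zeta^{-j}\bar\zeta^{-4}\rangle\to j(j+1)(2M)^j\int_0^\infty\frac{s^{j-1}\,ds}{(1+2Q^2s)^{j+2}}=\left(\frac M{Q^2}\right)^j .
$$

Hence

$$
V^2I_0\to\frac{3M^2(4a^2M^2+Q^4)}{4Q^8}>0 .
$$

For $Q=0$, we have $I_0=M\langle\zeta^{-2}\bar\zeta^{-5}\rangle$, and $D_t$ is bounded below by a positive multiple of $V+t^2$. Setting $t=\sqrt V\,s$ in Eq. (A3) gives

$$
V^4I_0\to48M^4\int_0^\infty\frac{s\,ds}{(1+4a^2s^2)^5}=\frac{3M^4}{2a^2}>0 .
$$

In both cases $I_0$ is unbounded while $I_1$ is bounded. Equation (A1) forces $w_0=0$. Since $I_1$ is not identically zero, it then forces $w_1=0$. $\square$
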